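\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\newcommand{\II}{\mathbb I}
\newcommand{\kk}{\mathfrak k}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Canonical connections in quaternionic CR geometry]
{Canonical Connections for Levi Nondegenerate Quaternionic CR Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

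\begin{abstract}
Kamada and Nayatani attached a canonical connection to every
ultra-pseudoconvex quaternionic pseudohermitian manifold of dimension greater
than seven. We construct a canonical three-plane field and a canonical
connection assuming only that the Levi form is nondegenerate. The dimension may
be seven, the signature is arbitrary, and integrability is not required.
Nondegeneracy cannot be omitted. We also extend the Biquard connection to all of
Duchemin's weakly quaternionic contact structures. Finally, we show that
nondegenerate quaternionic CR structures have a canonical absolute parallelism,
but no natural Cartan connection modelled on the sphere.
\end{abstract}

\maketitle

\section*{Introduction.}

On a CR manifold, a contact form determines a transverse vector field, the Reeb
field, and through it the Tanaka--Webster connection \cite{tana}, \cite{web}.
The construction works in every dimension and for every signature of the Levi
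form, and Tanno \cite{tann} showed that it survives a weakening of
integrability. When the contact form is rescaled, the Reeb field changes by a
rotated gradient of the scaling function.

The quaternionic CR structures of Kamada and Nayatani \cite{kn} describe real
hypersurfaces of quaternionic manifolds. Here the manifold has dimension $4n+3$
and carries a quaternionic subbundle $Q$ of corank three. The Reeb field has to
be replaced by a three-plane field, to be selected from a family of admissible
complements of $Q$. The main result of \cite{kn} (Theorems 3.4 and 3.5 there)
makes this selection, and so produces a canonical connection, under two
hypotheses: $n\geq2$, and ultra-pseudoconvexity, which is strictly stronger than
definiteness of the Levi form. The seven-dimensional case is left open in
\cite{kn}. So is the problem, raised by Duchemin \cite[\S6]{duc2}, of extending
the Biquard connection to weakly quaternionic contact structures.

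In this paper we remove both hypotheses, and with them definiteness and
integrability. For every $n\geq1$, an almost quaternionic CR structure with a
choice of nondegenerate Levi form has a canonical admissible three-plane field
and a canonical connection preserving all the data (Theorem \ref{main}). For
each degenerate Levi form there is a hypersurface with no invariant complement
of $Q$, so the remaining hypothesis is needed. In the integrable case, our
three-plane field changes under rescaling exactly as on the sphere. For a
hypersurface of $\H^{n+1}$ it is given by a formula resembling that for the
affine normal.

The method is as follows. Each complement of $Q$ gives a metric partial
connection on $Q$. Kamada and Nayatani ask that one component $\kappa\in Q$ of
its intrinsic torsion vanish. This is a linear equation for the complement, but
its coefficients vary with the structure, and it can be unsolvable on a strongly
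pseudoconvex quadric. The normalization must therefore be changed. The mixed
torsion supplies two more vectors $t,m\in Q$, and we impose
$$
(n+2)\kappa=4m-(3n+7)t .
$$
In this combination the troublesome coefficients cancel. The operator to be
inverted is multiplication by a quaternion with real part $12(n+1)(n+2)$.

A weakly quaternionic contact structure has no preferred family of complements.
We show that it determines one, in all dimensions and signatures, and thereby
solve Duchemin's problem (Theorem \ref{weak}). We then ask how much can be made
independent of the scale. There is a canonical absolute parallelism, which gives
the sharp bound $(n+2)(2n+5)$ for the dimension of the symmetry algebra (Theorem
\ref{par}). One would like it to be a Cartan connection, as in complex CR
geometry. This is impossible: no natural connection transforms under rescaling
as the Biquard connection does, even for small perturbations of the sphere
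(Theorem \ref{nogo}).

Several ideas come from earlier work. The two-step scheme and the vector
$\kappa$ are those of \cite{kn}. Normalizing a complement by the mixed torsion,
and our treatment of transverse derivatives, go back to Biquard \cite{biq} and
Duchemin \cite{duc1} in the quaternionic contact case. Afeltra \cite{afe} gives
a related construction for structures modelled on a fixed group of Heisenberg
type. The structures without integrability are those of
Marchiafava--Ornea--Pantilie \cite{mop}, whose immersibility was studied by Santi
\cite{san}. For quaternionic contact hypersurfaces, a volume normalization like
that in Proposition \ref{hyp} was used by Ivanov--Minchev--Vassilev \cite{imv}.
Quaternionic contact structures do have Cartan connections; see \cite{cs},
\cite{ms}. Armstrong \cite{arm} considers non-regular Cartan geometries under a
partial regularity condition. For the structure group of a quaternionic CR
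manifold, that condition holds only in the quaternionic contact case.

Definitions are given in \S1 and examples in \S2. The connection is constructed
in \S3, using a lemma proved in \S4. Weakly quaternionic contact structures are
treated in \S5 and the equivalence problem in \S6. The Appendix contains the
computation for hypersurfaces.

All data are smooth. The indices $a,b,c,d$ run over $1,2,3$ and are summed when
repeated, unless we say otherwise, and $\eps_{abc}$ is the permutation symbol.

\section{Almost quaternionic CR structures and the Levi form}

Let $M$ be a connected manifold of dimension $4n+3$, $n\geq1$.

\begin{Definition}
An {\em almost quaternionic CR structure} on $M$ consists of a corank three
subbundle $Q\subset TM$ and a maximal family of local {\em frames} $(I_a,T_a)$
covering $M$. Here the $I_a\in\End Q$ satisfy
$I_aI_b=-\delta_{ab}+\eps_{abc}I_c$, the vector fields $T_a$ span a complement
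of $Q$, and any two frames are related by
\begin{equation}\label{frames}
I_a'=s_{ab}I_b,\qquad T_a'=\lambda^{-1}s_{ab}(T_b+2I_bV),
\end{equation}
where $(s_{ab})$ is an $SO(3)$-valued function, $\lambda$ is a nowhere zero
function and $V$ is a section of $Q$. A complement of $Q$ locally spanned by
such $T_a$ is an {\em admissible three-plane field}.
\end{Definition}

Let $\II$ be the bundle spanned by the $I_a$, and put $I_0=1$. The one-forms
$\theta_a$ defined by $\theta_a|_Q=0$ and $\theta_a(T_b)=\delta_{ab}$ change by
$\theta_a'=\lambda s_{ab}\theta_b$. A {\em scale} $\Theta$ is a maximal
subfamily of frames within which $\lambda=1$. We write $\lambda\Theta$ for the
scale with forms $\lambda\theta_a$. The {\em Levi form} of $\Theta$ is
\begin{equation}\label{levi}
g(X,Y)=\frac1{12}\sum_{j=0}^3d\theta_a(I_jX,I_aI_jY),\qquad X,Y\in Q .
\end{equation}
It is independent of the frame in $\Theta$ and invariant under each $I_a$. It is
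symmetric, because
$$
12g(X,Y)=d\theta_a(X,I_aY)+d\theta_a(Y,I_aX)+\eps_{abc}d\theta_a(I_bX,I_cY).
$$
The Levi form of $\lambda\Theta$ is $\lambda g$. The structure is {\em
nondegenerate} if $g$ is nondegenerate, and {\em strongly pseudoconvex} if $g$
is definite.

The structure is {\em integrable}, or a {\em quaternionic CR structure}, if
\begin{equation}\label{int}
\begin{gathered}
d\theta_a(I_aX,I_aY)=d\theta_a(X,Y),\\
d\theta_a(X,I_aY)+d\theta_a(I_bX,I_cY)=2g(X,Y)
\end{gathered}
\end{equation}
for $X,Y\in Q$ and every cyclic permutation $(a,b,c)$, without summation. This
is the notion of \cite[\S1]{kn}, where $I_a$ is extended to $\ker\theta_a$ by
$I_aT_b=\eps_{abc}T_c$. Conditions \eqref{int} are the integrability conditions
of \cite{kn} evaluated on the forms $\theta_a$, and $g$ is then the Levi form
used there. A quaternionic pseudohermitian structure is an integrable structure
together with a scale for which $g>0$.

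Suppose that $g$ is nondegenerate. Define skew endomorphisms $B_a$ of $Q$ by
$d\theta_a(X,Y)=g(B_aX,Y)$; they do not change under rescaling. On $\End Q$ put
$\langle F,G\rangle=-\frac1{4n}\tr(FG)$, so that the $I_a$ are orthonormal. Set
\begin{gather*}
P_1=B_aI_a,\qquad P_2=I_aB_a,\qquad R=\eps_{abc}I_cB_bI_a,\\
\ell_{ab}=\langle B_a,I_b\rangle,\qquad J=3+\ell_{ba}I_aI_b .
\end{gather*}

\begin{Lemma}\label{alg}
{\rm(i)} We have $R-P_1-P_2=12$, $\tr R=24n$ and $J\in\II$.

{\rm(ii)} Conditions \eqref{int} hold if and only if the endomorphisms
$A_a=B_a-I_a$ commute with $\II$. In that case, with $S=I_aA_a$,
$$
\ell_{ab}=\delta_{ab},\qquad J=0,\qquad P_1=P_2=S-3,\qquad R=2S+6 .
$$
\end{Lemma}

\begin{proof}
The first identity restates \eqref{levi}. Since $\tr P_1=\tr P_2=-4n\ell_{aa}$
and $\tr R=8n\ell_{aa}$, its trace gives $\ell_{aa}=3$. This proves (i).

For $a=1$, conditions \eqref{int} say that $B_1$ commutes with $I_1$ and that
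$-I_1B_1-I_3B_1I_2=2$. Write $B_1=B_1^++B_1^-$, where $B_1^+$ commutes and
$B_1^-$ anticommutes with $I_2$. The last equation becomes $-2I_1B_1^-=2$, that
is, $B_1^-=I_1$. The same argument for $a=2,3$ proves the equivalence. The
formulas follow from (i), because an endomorphism commuting with $\II$ is
orthogonal to $\II$.
\end{proof}

For a triple $U=(U_a)$ of vectors of $Q$, put
$$
\sigma(U)=I_aU_a,\qquad (KU)_c=\eps_{abc}I_aU_b=-U_c-I_c\sigma(U).
$$
There is a unique decomposition $U_a=I_aV+U^\circ_a$ with $\sigma(U^\circ)=0$.
The operator $K$ acts as $2$ on the first summand and as $-1$ on the second.

\section{Real hypersurfaces and examples}

Let $M=\{\rho=0\}$ be a real hypersurface of a quaternionic manifold. Let
$\mathcal D$ be a torsion-free connection with
$\mathcal DI_a=\psi_{ab}\otimes I_b$, and put
$\mathcal H=\frac12\mathcal Dd\rho$. Let $Q$ be the maximal quaternionic
subbundle of $TM$. Choose $\nu$ along $M$ with $d\rho(\nu)=2$ and
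$d\rho(I_a\nu)=0$; it is unique up to $\nu\mapsto\nu+2V$, $V\in Q$. The frames
with $T_a=I_a\nu$ define the induced structure and a scale, for which
$\theta_a=-\frac12d\rho\circ I_a$. Differentiation gives
\begin{equation}\label{dtheta}
d\theta_a=\mathcal H(I_a\cdot,\cdot)-\mathcal H(\cdot,I_a\cdot)
+\psi_{ab}\wedge\theta_b .
\end{equation}
Hence \eqref{int} holds, and $g$ is the restriction to $Q$ of
$$
\tilde g=\frac12\sum_{j=0}^3\mathcal H(I_j\cdot,I_j\cdot).
$$
On $\H^{n+1}=\H^n\times\H$, with coordinates $(q,w)$, we let $I_a$ be the right
multiplications by $-{\bf i},-{\bf j},-{\bf k}$ and take $\mathcal D$ flat.

\begin{Example}\label{quadric}
Let $g_0$ be a nondegenerate $\II$-invariant symmetric form on $\H^n$, and let
$A_a$ be any $g_0$-skew endomorphisms commuting with $\II$. With $S=I_aA_a$, let
$M_A$ be the quadric defined by
$$
\rho=\tfrac12g_0((1-S)q,q)-\re w .
$$
Identify $Q$ with $\H^n$ by projection. By \eqref{dtheta}, $g=g_0$ and
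$B_a=I_a+A_a$. So every triple $(A_a)$ allowed by Lemma \ref{alg} occurs.

Ultra-pseudoconvexity \cite{kn} means definiteness of
$$
h=(2n+4)g-d\theta_a(\cdot,I_a\cdot)=g((2n+1+S)\cdot,\cdot).
$$
Take $g_0$ Euclidean, $A_1q=s{\bf i}q$ and $A_2=A_3=0$. Then $S$ has eigenvalues
$\pm s$. Thus $M_A$ is strongly pseudoconvex for all real $s$, but
ultra-pseudoconvex only for $|s|<2n+1$.
\end{Example}

\begin{Example}\label{degenerate}
Let $g_0$ be $\II$-invariant and degenerate, with $v\neq0$ in its kernel, and let
$\rho=\frac12g_0(q,q)-\re w$. The Levi form is $g_0$. The map
$(q,w)\mapsto(q+vw,w)$ preserves $\rho$ and the $I_a$, hence the structure and
the scale. It fixes $0$ and acts trivially on $Q_0$ and on $T_0M/Q_0$, but not on
$T_0M$. It therefore preserves no complement of $Q$.
\end{Example}

\section{Canonical connection}

Let $M$ be a nondegenerate almost quaternionic CR manifold with a scale
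$\Theta$. Let $Q^\perp$ be any complement of $Q$, not necessarily admissible, and
let $T_a$ be its basis dual to $\theta_a$. A subscript $Q$ denotes projection
along $Q^\perp$. The Koszul formula gives a unique partial connection
$\nabla\colon\Gamma(Q)\times\Gamma(Q)\to\Gamma(Q)$ with
$$
\nabla g=0,\qquad \nabla_XY-\nabla_YX=[X,Y]_Q .
$$
Let $\kk\subset\End Q$ be the sum of $\II$ and the skew endomorphisms commuting
with $\II$. Its fibres are isomorphic to $sp(k,n-k)+sp(1)$, where $(4k,4n-4k)$ is
the signature of $g$. The trace form is nondegenerate on $\kk$, so
$\End Q=\kk\oplus\kk^\perp$.

\begin{Proposition}\label{conn}
There is a unique affine connection $D$ such that
\begin{enumerate}
\item[(i)] $Q$, $Q^\perp$ and $g$ are parallel, and $DI_a=\omega_{ab}\otimes I_b$,
$DT_a=\omega_{ab}\otimes T_b$ with the same one-forms $\omega_{ab}$;
\item[(ii)] for $X\in Q$, the endomorphism $D_X-\nabla_X$ of $Q$ lies in
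$\kk^\perp$;
\item[(iii)] for $T\in Q^\perp$, the endomorphism $X\mapsto\Tor(T,X)_Q$ of $Q$
lies in $\kk^\perp$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A connection satisfying (i) is the same as a connection on $Q$ preserving $g$ and
$\II$, since $I_a\mapsto T_a$ is a well-defined isomorphism $\II\to Q^\perp$. Such
connections form an affine space over the $\kk$-valued one-forms; let $D^0$ be
one. Extend $\nabla$ to a connection on $Q$ by $\nabla_TX=[T,X]_Q$ for
$T\in\Gamma(Q^\perp)$. Conditions (ii) and (iii) say that $D-\nabla$ has values
in $\kk^\perp$. The only solution is $D=D^0+(\nabla-D^0)_\kk$.
\end{proof}

It remains to select $Q^\perp$. Let $(e_i)$ and $(e^i)$ be $g$-dual local bases of
$Q$. Define local sections $\beta_{ab}$, $\gamma_c$, $\zeta_a$ of $Q$ by
\begin{gather*}
g(\beta_{ab},X)=d\theta_b(T_a,X)=\theta_b([X,T_a]),\\
\eps_{abc}\,g(\gamma_c,X)=\langle\nabla_XI_a,I_b\rangle,\qquad
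\zeta_a=\sum_i(\nabla_{e_i}I_a)e^i,
\end{gather*}
and put
$$
\tau_{ab}=\beta_{ab}-\eps_{abc}\gamma_c,\qquad \xi_a=\zeta_a-(K\gamma)_a .
$$
Both transform as tensors when the frame is rotated by $(s_{ab})$. Indeed,
$\theta_b([X,T_a])$ and $\langle\nabla_XI_a,I_b\rangle$ acquire the same
inhomogeneous term $(Xs_{ac})s_{bc}$, while $\xi_a$ is the trace of the part of
$\nabla I_a$ orthogonal to $\II$. The tensor $\tau$ is the mixed torsion of $D$:
we have $\theta_b(\Tor(T_a,X))=g(\tau_{ab},X)$. We obtain global sections of $Q$,
\begin{gather}
t=\tau_{aa},\qquad m=\tfrac12\eps_{abc}I_c\tau_{ab},\qquad\kappa=I_a\xi_a,\notag\\
\Xi=4m-(3n+7)t-(n+2)\kappa .\label{Xi}
\end{gather}

Consider a simultaneous change of the scale and the complement,
\begin{equation}\label{change}
\widehat\theta_a=e^{2f}\theta_a,\qquad \widehat T_a=e^{-2f}(T_a+2U_a),
\qquad U_a\in\Gamma(Q).
\end{equation}
Let $\alpha=\grad f$ be the section of $Q$ which is $g$-dual to $df|_Q$. For any
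of the above vectors $v$, write $\Delta v=e^{2f}\widehat v-v$.

\begin{Lemma}\label{key}
If $U_a=I_aV$, then
\begin{equation}\label{DXi}
\Delta\Xi=12(n+1)(n+2)(V+\alpha)-4n(n+3)JV .
\end{equation}
If moreover the structure is integrable, then
\begin{equation}\label{Dtmk}
\begin{gathered}
\Delta t=2SV-6(V+\alpha),\qquad
\Delta m=\frac{2n+3}nSV+\frac3n(V+\alpha),\\
\Delta\kappa=-\frac{6(n-1)}n\bigl(SV+(2n+1)(V+\alpha)\bigr).
\end{gathered}
\end{equation}
\end{Lemma}

The proof is given in \S4. We can now state the main theorem.

\begin{Theorem}\label{main}
Let $M$ be an almost quaternionic CR manifold of dimension $4n+3\geq7$, and let
$\Theta$ be a scale whose Levi form is nondegenerate, of any signature. Then
there is exactly one admissible three-plane field for which $\Xi=0$. This field,
and the corresponding connection $D$ of Proposition \ref{conn}, are preserved by
all local isomorphisms preserving the scale.
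\end{Theorem}

\begin{proof}
Fix locally an admissible $Q^\perp$. Every other one is obtained from
\eqref{change} with $f=0$ and $U_a=I_aV$, for a unique $V$. By \eqref{DXi}, the
equation $\widehat\Xi=0$ reads
$$
(1-c_nJ)V=-\frac{\Xi}{12(n+1)(n+2)},\qquad c_n=\frac{n(n+3)}{3(n+1)(n+2)} .
$$
Since $J\in\II$, we have $J^2=-\langle J,J\rangle$ with
$\langle J,J\rangle\geq0$. So $1-c_nJ$ has the smooth inverse
$(1+c_nJ)/(1+c_n^2\langle J,J\rangle)$, and there is exactly one solution $V$. As
$\Xi$ is independent of the frame, uniqueness shows that the local solutions agree
on overlaps and are preserved by isomorphisms.
\end{proof}

We call these the {\em canonical three-plane field} and the {\em canonical
connection} of $\Theta$. Replacing $\Theta$ by $-\Theta$ only changes the sign of
$\Xi$, and so changes neither. By Example \ref{degenerate}, no natural choice of
three-plane field exists for any degenerate type of Levi form. Formula
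\eqref{DXi} also gives at once the law for rescaling.

\begin{Proposition}\label{conf}
The canonical three-plane fields of $\Theta$ and $e^{2f}\Theta$ are related by
$\widehat T_a=e^{-2f}\bigl(T_a-2I_a(1-c_nJ)^{-1}\grad f\bigr)$. In the integrable
case,
$$
\widehat T_a=e^{-2f}(T_a-2I_a\grad f).
$$
\end{Proposition}

\begin{Remark}
Suppose that the structure is integrable, $g>0$ and $n\geq2$. Let $E$ and $H$ be
the standard complex modules of $Sp(n)$ and $Sp(1)$. The normalization of
\cite{kn} is the vanishing of the only component of type $E\otimes H$ in the
intrinsic torsion of $\nabla$. Since $\kappa$ is a nonzero equivariant linear
function of that torsion with values in $Q$, this is the equation $\kappa=0$. By
\eqref{Dtmk}, it has exactly one solution at a point if and only if $h$ is
nondegenerate there. This recovers the theorem of \cite{kn}.

It also shows that a different normalization was unavoidable. On the quadrics at
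the end of Example \ref{quadric}, take $\nu=(0,-2)$. Then $\beta=0$ and the lifts
to $Q$ of constant vector fields are $\nabla$-parallel, so $\tau=\xi=0$. For
$e^{2f}\Theta$ the equation $\kappa=0$ becomes $(2n+1+S)V=-(2n+1)\alpha$. Let
$\alpha(0)$ be an eigenvector of $S$ for $-s$. Then $V(0)$ diverges as
$s\uparrow2n+1$, and there is no solution for $s=2n+1$. So the field of \cite{kn}
has no continuous extension to all strongly pseudoconvex structures. Ours is given
by $V=-\alpha$ for all $s$.
\end{Remark}

The next proposition, proved in the Appendix, describes the canonical field of a
hypersurface. Its last part shows that in $\H^{n+1}$ the result does not depend on
the particular coefficients in \eqref{Xi}.

\begin{Proposition}\label{hyp}
Let $M=\{\rho=0\}$ be a nondegenerate hypersurface of a quaternionic manifold.

{\rm(i)} Every admissible three-plane field satisfies $\xi^\circ=0$.

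{\rm(ii)} Suppose that $M\subset\H^{n+1}$. Choose $\nu$ to be
$\tilde g$-orthogonal to $Q$. Let $1/\mu$ be the Euclidean volume of the
parallelepiped spanned by $\nu,I_1\nu,I_2\nu,I_3\nu$ and a $g$-orthonormal basis
of $Q$. Then the canonical three-plane field is spanned by
$$
I_a\Bigl(\nu-\frac1{4(n+2)}\grad\log\mu\Bigr),\qquad a=1,2,3 .
$$

{\rm(iii)} Let $x_1,x_2,x_3$ be constants such that $x_1t+x_2m+x_3\kappa=0$ has
exactly one admissible solution on each strongly pseudoconvex quadric $M_A$. Then
on $M\subset\H^{n+1}$ this equation defines the field in {\rm(ii)}.
\end{Proposition}

\section{Proof of Lemma \ref{key}}

We first treat an arbitrary change of complement, which is also needed in \S5.

\begin{Lemma}\label{var}
Under \eqref{change},
\begin{align*}
\Delta\beta_{ab}&=2B_bU_a-2\delta_{ab}\alpha,\\
\Delta\gamma_c&=\tfrac1n(I_c\alpha+B_dI_cU_d)-2\ell_{dc}U_d,\\
\Delta\zeta_c&=(4n-2)I_c\alpha+4n\ell_{dc}U_d+2I_cB_dU_d .
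\end{align*}
\end{Lemma}

\begin{proof}
The first formula follows from
$d\widehat\theta_b=e^{2f}(d\theta_b+2df\wedge\theta_b)$. Since
$[X,Y]_Q=[X,Y]+d\theta_d(X,Y)T_d$, the projection $[X,Y]_Q$ changes by
$2g(B_dX,Y)U_d$. Write $(u\wedge v)Y=g(u,Y)v-g(v,Y)u$. Then
$C=\widehat\nabla-\nabla$ is given by
$$
C_X=g(\alpha,X)+\alpha\wedge X+B_dX\wedge U_d-g(U_d,X)B_d .
$$
Indeed, with this definition $C_X-g(\alpha,X)$ is skew and
$C_XY-C_YX=2g(B_dX,Y)U_d$, and these two properties characterize $C$.

We have $\langle[C_X,I_a],I_b\rangle=2\eps_{abc}\langle C_X,I_c\rangle$, so
$g(\Delta\gamma_c,X)=2\langle C_X,I_c\rangle$. The second formula now follows from
$\langle u\wedge v,I_c\rangle=\frac1{2n}g(I_cu,v)$. Finally,
$$
\sum_iC_{e_i}I_ce^i=4n\ell_{dc}U_d,\qquad
\sum_iC_{e_i}e^i=(2-4n)\alpha-2B_dU_d,
$$
and $\Delta\zeta_c=\sum_i[C_{e_i},I_c]e^i$. This gives the third.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
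Put $m'=\frac12\eps_{abc}I_c\beta_{ab}$. Then $t=\beta_{aa}$,
$m=m'-\sigma(\gamma)$ and $\kappa=\sigma(\zeta)-2\sigma(\gamma)$. Therefore
$$
\Xi=4m'+2n\,\sigma(\gamma)-(3n+7)t-(n+2)\sigma(\zeta).
$$
Substitute $U_a=I_aV$ in Lemma \ref{var}, and use $I_cB_dI_cI_d=-P_2-R$ and
$\ell_{dc}I_cI_d=J-3$. We get
\begin{align*}
\Delta t&=2P_1V-6\alpha,\qquad\qquad \Delta m'=RV,\\
\Delta\sigma(\gamma)&=-\tfrac1n\bigl((P_2+R)V+3\alpha\bigr)-2(J-3)V,\\
\Delta\sigma(\zeta)&=4n(J-3)V-6P_1V-(12n-6)\alpha .
\end{align*}
Hence
$$
\Delta\Xi=2(R-P_1-P_2)V-4n(n+3)(J-3)V+12(n+1)(n+2)\alpha .
$$
By Lemma \ref{alg}(i), the first term is $24V$. Since
$24+12n(n+3)=12(n+1)(n+2)$, this proves \eqref{DXi}. Inserting Lemma
\ref{alg}(ii) in the same four formulas gives \eqref{Dtmk}.
\end{proof}

\section{Comparison to weakly quaternionic contact structure}

A {\em weakly quaternionic contact structure} \cite{duc2} is a corank three
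subbundle $Q$ with a quaternionic structure $\II$, subject to the following
condition. Locally there are a quaternionic triple $I_a$ in $\II$ and one-forms
$\theta_a$ with common kernel $Q$ which satisfy \eqref{int}, with $g$
nondegenerate. It is quaternionic contact when $A_a=0$ and $g$ is definite.

By Lemma \ref{alg}(ii), the condition is preserved when $I_a$ and $\theta_a$ are
rotated together. Moreover, the $I_a$ determine the $\theta_a$ up to a common
factor. To see this, let $\theta'_a=u_{ab}\theta_b$ be another choice, with Levi
form $g(G\cdot,\cdot)$. Then $G$ commutes with $\II$, and
$G(I_a+A'_a)=u_{ab}(I_b+A_b)$. Subtracting the average over conjugation by
$I_0,\dots,I_3$ gives $GI_a=u_{ab}I_b$. So $G$ is a central element of
$\R\oplus\II$, and $(u_{ab})$ is scalar.

Thus scales are defined. Every complement of $Q$ is admissible for exactly one
quaternionic CR structure with the given $(Q,\II)$. We call such a structure an
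{\em extension}. Two complements related by \eqref{change} give the same extension
if and only if $U^\circ=0$. So the extensions are the sections of an affine bundle.

\begin{Theorem}\label{weak}
Every weakly quaternionic contact structure of dimension $4n+3\geq7$ has a
canonical extension, which is independent of the scale and preserved by local
isomorphisms. Consequently each scale determines a complement of $Q$, which obeys
the second formula of Proposition \ref{conf}, and a connection as in Proposition
\ref{conn}. Moreover:
\begin{enumerate}
\item[(i)] for a quaternionic contact structure, assumed integrable in the sense
of \cite{duc1} if $n=1$, these are Biquard's complement and connection;
\item[(ii)] for a hypersurface of a quaternionic manifold and $n\geq2$, the
canonical extension is the induced quaternionic CR structure.
\end{enumerate}
\end{Theorem}

\begin{proof}
In \eqref{change} write $U_a=I_aV+Z_a$, where $Z=U^\circ$. Since
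$B_dI_cU_d=I_cB_dU_d+2(KU)_c$, Lemma \ref{var} gives
\begin{equation}\label{Dgamma}
\Delta\gamma_c=\tfrac1nI_c(\alpha+B_dU_d)+\tfrac2n(KU)_c-2U_c .
\end{equation}
Hence $(\Delta\gamma)^\circ=-\frac{2(n+1)}nZ$. Also $(\Delta\zeta)^\circ=4nZ$, and
therefore
$$
\Delta\xi^\circ=\frac{2(n-1)(2n+1)}n\,Z .
$$
Neither $V$ nor $\alpha$ occurs here. For $n\geq2$, the equation $\xi^\circ=0$ thus
singles out one extension, the same for all scales.

Now let $n=1$. Then $g$ is definite, and we take it positive. The skew
endomorphisms commuting with $\II$ form a copy of $\im\H$. In particular the square
of each $A_a$ is a scalar, and we write $A_aA_a=-|A|^2$. Define successively
\begin{gather*}
\chi_{ab}=\tfrac12\tau_{ab}+\tfrac14\eps_{abc}I_ct,\qquad
p_b=-\tfrac13I_a\chi_{ab},\\
y=\tfrac16(\chi_{aa}-I_ap_a),\qquad r_b=p_b-I_by,\\
\Phi_{ab}=\chi_{ab}-I_ap_b-(2\delta_{ab}+\eps_{abc}I_c)y,\qquad
\Psi_c=|A|^2r_c+A_cA_br_b .
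\end{gather*}
Put $W=V+\alpha$ and $Y=\frac16A_aZ_a$. From Lemma \ref{var} and \eqref{Dgamma},
$$
\Delta\chi_{ab}=I_aA_bV+B_bZ_a+2\eps_{abc}Z_c-(\delta_{ab}+2\eps_{abc}I_c)W .
$$
Using $I_aI_bZ_a=-2Z_b$ and $\eps_{abc}I_aZ_c=Z_b$, we find
$$
\Delta p_b=A_bV-I_bW,\qquad \Delta y=Y-W,\qquad \Delta r_b=A_bV-I_bY,
$$
and then
\begin{equation}\label{seven}
\begin{aligned}
\Delta\Phi_{ab}&=B_bZ_a+2\eps_{abc}Z_c-(2\delta_{ab}+\eps_{abc}I_c)Y,\\
\Delta\Psi_c&=-|A|^2I_cY-A_cA_bI_bY .
\end{aligned}
\end{equation}
Again $V$ and $\alpha$ have disappeared. We claim that the linear map
$Z\mapsto(\Delta\Phi,\Delta\Psi)$ is injective at every point.

Suppose that both expressions in \eqref{seven} vanish. We first show that $Y=0$.
This is clear if $A=0$. Otherwise $I_cY=A_cX$ for all $c$, where
$X=-|A|^{-2}A_bI_bY$. Hence $g(I_cY,X)=0$, and
$$
6g(Y,X)=-g(Z_a,A_aX)=-g(Z_a,I_aY)=g(\sigma(Z),Y)=0 .
$$
If $Y\neq0$, then $Y$ and the $I_cY$ span $Q$, so $X=0$. This contradicts
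$I_cY=A_cX$.

We are left with $A_bZ_a=-I_bZ_a-2\eps_{abc}Z_c$. Suppose that $Z\neq0$, and rotate
the frame so that $Z_1,Z_2,Z_3$ are all nonzero. From $A_2Z_2=-I_2Z_2$ we see that
the scalar $A_2^2$ equals $-1$. On the other hand,
$$
A_2(Z_1-I_2Z_3)=-3I_2(Z_1-I_2Z_3),
$$
so $A_2^2$ acts on $Z_1-I_2Z_3$ as $-9$. Hence $Z_1=I_2Z_3$, that is,
$I_1Z_1=I_3Z_3$. By cyclic symmetry $I_1Z_1=I_2Z_2=I_3Z_3$. The sum of these vectors
is $\sigma(Z)=0$, a contradiction. The claim follows.

At each point, $\sum|\Phi_{ab}|^2+\sum|\Psi_c|^2$ is therefore a quadratic function
on the affine space of extensions, with positive definite leading part. It has a
unique minimum point, which varies smoothly. Rescaling only multiplies the function
by $e^{-2f}$. We take this minimum point as the canonical extension for $n=1$.

In either case, Theorem \ref{main} and Proposition \ref{conf} apply to the canonical
extension. Assertion (ii) follows from Proposition \ref{hyp}(i). For (i), recall
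from \cite{biq}, \cite{duc1} (see also \cite[\S2.1]{imv}) that Biquard's complement
and connection satisfy (i) and (iii) of Proposition \ref{conn}, together with
$\Tor(Q,Q)\subset Q^\perp$ and $\Tor(Q^\perp,Q)\subset Q$. By the first inclusion
this connection restricts to $\nabla$. So it equals $D$, and $\xi=0$. By the second,
$\tau=0$. Hence $\xi^\circ$ and $\Xi$ vanish, as do $\Phi$ and $\Psi$ when $n=1$.
\end{proof}

\section{The equivalence problem}

In this section all structures are integrable and nondegenerate. We first remove
the dependence on the scale by normalizing its jets, in the spirit of Jerison--Lee
\cite{jl}.

\begin{Theorem}\label{par}
A nondegenerate quaternionic CR manifold $M$ of dimension $4n+3\geq7$ carries a
canonical fibre bundle $\mathcal G$, of total dimension $(n+2)(2n+5)$, with a
canonical absolute parallelism. The local isomorphisms are exactly the maps locally
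covered by maps preserving the parallelisms. The infinitesimal automorphisms of $M$
form a Lie algebra of dimension at most $(n+2)(2n+5)$, and this bound is attained in
every signature.
\end{Theorem}

\begin{proof}
Take a local scale with its canonical three-plane field. Define one-forms
$\varphi_{ab}=-\varphi_{ba}$ by
$$
\varphi_{ab}(X)=\tfrac12g(\beta_{ab}-\beta_{ba},X)\ \text{ for }X\in Q,\qquad
d\theta_b=\theta_a\wedge\varphi_{ab}\ \text{ on }Q^\perp .
$$
They are the forms of the metric connection on $Q^\perp$ used in
\cite[Proposition 3.1]{kn}. Let
$\mathcal R_{ab}=d\varphi_{ab}-\varphi_{ac}\wedge\varphi_{cb}$ be its curvature, and
let $\mathcal A_a=\Tor(T_a,\cdot)_Q\in\kk^\perp$. Call the scale {\em normal at $x$}
if the following vanish at $x$:
\begin{enumerate}
\item[(a)] the symmetric part of the trace-free endomorphism $I_a\mathcal A_a$;
\item[(b)] the vectors $\frac12\eps_{abc}[T_a,T_b]_Q$;
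\item[(c)] the number $\eps_{abc}\sum_i\mathcal R_{ab}(e_i,I_ce^i)$;
\item[(d)] the part of $\mathcal R_{ab}(T_a,T_c)$ symmetric in $b,c$.
\end{enumerate}
We claim that each one-jet of a scale at $x$ extends to exactly one normal two-jet.

Rescale by $e^{2f}$, where $f(x)=0$ and $df_x=0$, and let $F$ be the Hessian of $f$
at $x$. Its restriction to $Q$, as an endomorphism, has the form
$F_Q=\lambda+F_0+I_dC_d$. Here $\lambda\in\R$, $F_0$ is symmetric and trace-free, the
$C_d$ are skew, and $F_0$, $C_d$ commute with $\II$. Define $F_a\in Q_x$ by
$g(F_a,X)=F(T_a,X)$, and put $F_{ab}=F(T_a,T_b)$.

By Proposition \ref{conf}, $[T_a,X]$ changes at $x$ by $2I_aF_QX$. As
$\widehat D-D$ is $\kk$-valued on $Q_x$, the endomorphism $\mathcal A_a$ changes by
$-2(I_aF_Q)_{\kk^\perp}$. Since $(I_aF_Q)_\kk=\lambda I_a-C_a$, quantity (a) changes
by $6F_0+4I_dC_d$. Likewise (b) changes by $2K(F_1,F_2,F_3)$. The forms
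$\eta_{ab}=\widehat\varphi_{ab}-\varphi_{ab}$ are polynomials in $df$ without
constant term. So $\mathcal R_{ab}$ changes at $x$ by $d\eta_{ab}$, which is linear
in $F$. Normality is thus an affine system for $F$ with as many equations as
unknowns, and it suffices to show that its linear part is injective.

If (a) and (b) are unchanged, then $F_Q=\lambda$ and $F_1=F_2=F_3=0$. By Lemma
\ref{var}, $\eps_{abc}\eta_{ab}(X)=-2\eps_{abc}g(B_bI_a\alpha,X)$ for $X\in Q$. So (c)
changes by $4\lambda\tr R=96n\lambda$. If this is zero too, then the one-jet of
$\alpha$ vanishes at $x$. Up to terms containing $\alpha$, we have
$\eta_{ab}=2((T_af)\theta_b-(T_bf)\theta_a)$ on $Q^\perp$. So (d) changes by
$2(F_{bc}+F_{aa}\delta_{bc})$, which vanishes only if $F_{bc}=0$. This proves the
claim.

Fix the signature of $g$. A point of $\mathcal G$ over $x$ consists of a one-jet of a
scale at $x$, a triple $(I_a)$ at $x$, and a $g$-orthonormal quaternionic basis of
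$Q_x$. Thus
$$
\dim\mathcal G=(4n+3)+(4n+4)+3+n(2n+1)=(n+2)(2n+5).
$$
By Proposition \ref{conf}, such a point determines the canonical $T_a$ at $x$, and
hence a basis of $T_xM$. One-jets of functions at $x$ act on the fibre by
$\Theta\mapsto e^{2f}\Theta$, $e_i\mapsto e^{-f(x)}e_i$, and
$Sp(k,n-k)\cdot Sp(1)$ acts by changing the basis. These actions identify the
vertical space with $\R\oplus T_x^*M\oplus\kk_x$. To get a horizontal space, extend
the one-jet to a scale $\Theta$ normal at $x$. Move the one-jet along $j^1\Theta$, and
move the basis by the canonical connection of $\Theta$. The resulting space depends
only on the two-jet of $\Theta$ at $x$, so it is well defined. The basis of $T_xM$
trivializes both spaces, and this is the parallelism.

Isomorphisms lift to maps preserving it. Conversely, a map preserving it preserves
the vertical spaces. It therefore locally covers a diffeomorphism which matches the
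above bases of the tangent spaces, that is, an isomorphism. A vector field preserving
a parallelism on a connected manifold is determined by one value, which gives the
bound. The quadric $M_0$ of Example \ref{quadric} attains it, through the projective
action of $sp(k+1,n-k+1)$.
\end{proof}

On the sphere, $\mathcal G$ can be identified with $Sp(n+1,1)/\{\pm1\}$. It is
therefore natural to look for a Cartan connection modelled on the sphere and inducing
the given $Q$, $\II$ and conformal class of $g$. Such a connection would assign a Weyl
connection to each scale. Along $Q$, the Weyl connections of $\Theta$ and
$e^{2f}\Theta$ would differ by a universal linear expression in $\grad f$
\cite[\S5.1]{cs}, as Biquard connections do. We show that this cannot be arranged.

By a {\em natural partial connection} we mean a rule assigning a partial connection
$\widetilde D\colon\Gamma(Q)\times\Gamma(Q)\to\Gamma(Q)$ to each ultra-pseudoconvex
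local hypersurface $\{\rho=0\}\subset\H^{n+1}$ with $g>0$. We require that it be
preserved by local isomorphisms preserving the scales, and that the tensor
$\widetilde D-\mathcal D$ be a smooth function of a jet of $\rho$ of fixed finite
order. The connection of \cite{kn} and that of Theorem \ref{main} are examples.

\begin{Theorem}\label{nogo}
Let $n\geq1$. No natural partial connection satisfies
$$
\widetilde D^{\,e^{2f}\Theta}-\widetilde D^{\,\Theta}=\Lambda(\grad f)
$$
for a fixed $Sp(n)\cdot Sp(1)$-equivariant linear map
$\Lambda\colon\H^n\to(\H^n)^*\otimes\End_\R\H^n$. In particular, there is no Cartan
connection as above whose Weyl connections are natural.
\end{Theorem}

\begin{proof}
Suppose that $\widetilde D$ exists. Recall that $Q$ has complexified type
$E\otimes H$. Let $\pi$ be the projection of $\Lambda^2Q^*\otimes Q$ onto its isotypic
component of type $S^3E\otimes H$. For an admissible three-plane at a point, set
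$$
\Omega=\pi\bigl((X,Y)\mapsto\widetilde D_XY-\widetilde D_YX-[X,Y]_Q\bigr).
$$
By Schur's lemma $\Lambda$ does not contribute to $\Omega$. So $\Omega$ is independent
of the scale, and is preserved by all isomorphisms. Replacing $T_a$ by $T_a+2I_aV$
changes it by
\begin{equation}\label{DOmega}
-2\pi(d\theta_a\otimes I_aV)=-2\pi\bigl(g(A_a\cdot,\cdot)\otimes I_aV\bigr).
\end{equation}

Consider the graphs $M(\phi)=\{\re w=\frac12|q|^2+\phi(q,\im w)\}$, where $\phi(0)=0$,
$d\phi_0=0$ and the Hessian of $\phi$ at $0$ is small. Let $\Omega(\phi)$ be the value
of $\Omega$ at $0$ for the three-plane $\{0\}\times\im\H$. It is a smooth function of a
finite jet of $\phi$, with values in $\Lambda^2(\H^n)^*\otimes\H^n$. It is equivariant
under the maps
$$
(q,w)\mapsto(s\,Uq\bar u,\ s^2uw\bar u),\qquad U\in Sp(n),\ u\in Sp(1),\ s>0 .
$$
In particular $\Omega(0)=0$. Hence the derivative $L$ of $\Omega$ at $\phi=0$ has values
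in the component of type $S^3E\otimes H$. Give $q$ weight one and $\im w$ weight two. By
equivariance under dilations, $L$ vanishes on polynomials of any weight other than
three. Those of weight three form the module
$$
(S^3E\otimes S^3H)\oplus(S_{(2,1)}E\otimes H)\oplus(E\otimes H\otimes S^2H),
$$
where $S_{(2,1)}$ is the Schur functor. As $(3,0,\dots,0)$ is not a weight of
$S_{(2,1)}E$ or of $E$, this module does not contain $S^3E\otimes H$. Therefore $L=0$.

For $v\in\H^n$, the quaternionic projective transformation
$$
\mathcal P(q,w)=(q+vw,\,w)\bigl(1+v^*q+\tfrac12|v|^2w\bigr)^{-1}
$$
fixes $0$ and preserves $M(0)$. Its differential at $0$ is the identity on $Q_0$ and
sends $\nu=(0,-2)$ to $\nu-2v$. Take any $(A_a)$ as in Example \ref{quadric}, with $g_0$
Euclidean, and put $\phi=-\frac12g_0(Sq,q)$. Then $M(s\phi)=M_{sA}$. Near $0$ we have
$\mathcal P(M(s\phi))=M(\phi_s)$, where $\phi_s$ is smooth in $s$ and $\phi_0=0$.
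Invariance and \eqref{DOmega} give
$$
\Omega(s\phi)=\Omega(\phi_s)+2s\,\pi\bigl(g_0(A_a\cdot,\cdot)\otimes I_av\bigr).
$$
Differentiate at $s=0$. Since $L=0$, the projection $\pi$ annihilates all the tensors
$g_0(A_a\cdot,\cdot)\otimes I_av$. But these span $sp(n)\otimes\H^n$, whose
complexification $S^2E\otimes E\otimes H$ contains $S^3E\otimes H$. This is a
contradiction.
\end{proof}

\section{Appendix.}

\begin{proof}[Proof of Proposition \ref{hyp}]
Let $T_a=I_a\nu$. For $X,Y\in\Gamma(Q)$, let $\nabla^0_XY$ be the projection of
$\mathcal D_XY$ to $Q$ along the span of $\nu$ and the $T_a$. Then
$\nabla^0_XY-\nabla^0_YX=[X,Y]_Q$ and $\nabla^0I_a=\psi_{ab}\otimes I_b$. Write
$\nabla^0_Xg=g(G_X\cdot,\cdot)$. The endomorphism $G_X$ is symmetric and commutes with
$\II$. The tensor $C=\nabla-\nabla^0$ is symmetric, and
$$
2g(C_XY,Z)=g(G_XY,Z)+g(G_YX,Z)-g(G_ZX,Y).
$$
Define $u,v\in Q$ by $g(u,X)=\tr G_X$ and $v=\sum_iG_{e_i}e^i$. Then
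$$
\sum_iC_{e_i}e^i=v-\frac u2,\qquad \sum_iC_{e_i}I_ce^i=0,\qquad
2\langle C_X,I_c\rangle=\frac1{2n}g(I_cv,X).
$$
So $C$ contributes $\frac1{2n}I_cv$ to $\gamma_c$ and $I_c(\frac u2-v)$ to $\zeta_c$. The
contributions of $\psi$ cancel in $\xi$, and
$$
\xi_c=I_c\Bigl(\frac u2-\frac{n+1}n\,v\Bigr).
$$
This proves (i).

Now let $M\subset\H^{n+1}$, and let $\nu$ be $\tilde g$-orthogonal to $Q$. Then $\psi=0$
and
$$
g(G_XY,Z)=(\mathcal D_X\tilde g)(Y,Z)
=\frac12\sum_{j=0}^3(\mathcal D_X\mathcal H)(I_jY,I_jZ).
$$
As $\mathcal D\mathcal H$ is totally symmetric, taking the two traces gives $u=4v$. Define
$z_j\in Q$ by $g(z_j,X)=\mathcal H(I_j\nu,X)$. The orthogonality means that $z_0=I_az_a$.
By \eqref{dtheta}, $\beta_{ab}=I_bz_a-\delta_{ab}z_0-\eps_{abc}z_c$. Hence
\begin{equation}\label{values}
t=-2z_0,\qquad m=-2z_0+\frac3{2n}v,\qquad\kappa=-\frac{3(n-1)}nv .
\end{equation}
Differentiate along $X\in Q$ the determinant defining $1/\mu$. The orthonormal basis
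contributes $-\frac12\tr G_X$ to its logarithmic derivative, and each $I_j\nu$ contributes
$\frac12d\rho(\mathcal D_X\nu)=-g(z_0,X)$. Thus
$$
\grad\log\mu=\tfrac12u+4z_0=2(v+2z_0).
$$

Let $x_1,x_2,x_3$ be as in (iii), and put $x=x_1+x_2$. By \eqref{Dtmk}, replacing $\nu$ by
$\nu+2V$ changes $x_1t+x_2m+x_3\kappa$ by $(y_0+y_1S)V$, where $y_0$ is a constant and
$$
y_1=2x+\frac3nx_2-\frac{6(n-1)}nx_3 .
$$
On the quadrics of Example \ref{quadric}, $S$ can have any real eigenvalue. So the
hypothesis forces $y_1=0$ and $y_0\neq0$. With $y_1=0$, formulas \eqref{Dtmk} and
\eqref{values} give
$$
y_0=-4(n+2)x,\qquad x_1t+x_2m+x_3\kappa=-x(v+2z_0).
$$
The solution is therefore $2V=-\frac1{4(n+2)}\grad\log\mu$, whatever the $x_i$ are. The
coefficients of $\Xi$ satisfy the hypothesis by Theorem \ref{main}. This proves both (ii)
and (iii).
\end{proof}

\end{document}
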